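# Ergodicity of Mapping Class Group Actions on Representation Varieties: A Short Proof for Closed Surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Pickrell–Xia ergodicity theorem for representations of a closed surface group in a connected compact Lie group. Both of the main calculations take place in the normalizer of a maximal torus.

## §0. Introduction.

Let $K$ be a connected compact Lie group, and let $\Sigma$ be a closed oriented surface of genus $g$ with a basepoint. Write $\Gamma_\Sigma$ for its based, orientation-preserving mapping class group. With $[a,b]=aba^{-1}b^{-1}$, put
$$p_n:K^{2n}\to[K,K],\qquad p_n(a_1,b_1,\dots,a_n,b_n)=[a_1,b_1]\cdots[a_n,b_n].$$
Then $Hom(\pi_1\Sigma,K)=p_g^{-1}(1)$. Its Lebesgue class is the smooth measure class on its nonsingular points. For $g\ge2$ these are the points at which $p_g$ is a submersion [Go1]. We give a new proof of the following result of Pickrell and Xia [PX].

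**Theorem (0.1).** *Unless $g=1$ and $K$ is nonabelian, every connected component of $Hom(\pi_1\Sigma,K)$, with its Lebesgue class, is ergodic for $\Gamma_\Sigma$.*

The exception is not recorded in the statement in [PX], but the assertion is false in that case (Appendix A). No exception is needed for the quotient by conjugation, $H^1(\Sigma,K)$, which carries the image measure class.

**Corollary (0.2).** *In every genus, every connected component of $H^1(\Sigma,K)$ is ergodic for $\Gamma_\Sigma$.*

Goldman [Go3] proved (0.2) when the simple factors of $K$ have rank one. Shorter arguments, based on generators of the character ring, are known for $SU(2)$ [GX], and for $SU(3)$ on the one-holed torus [GLX]. For general $K$ we know of no proof other than that of [PX]; see the survey [CMS, §4.1].

We keep the outline of [PX]: establish ergodicity for almost every boundary condition, and then sew. The replacement of a Dehn twist by a torus action is due to Goldman ([Go2], [Go3]) and, for general $K$, to [PX]. The use of the curves $ba^j$ also comes from [PX]. What changes is that the two long arguments of that paper are no longer needed.

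The first shows, by Baker–Campbell–Hausdorff expansions, that the twists are infinitesimally transitive off a set of codimension two ([PX, (2.1.24), (2.1.34)]). We check transitivity at a single point, built from a Coxeter element. If transitivity fails along a hypersurface, the equation of that hypersurface has invariant absolute value, and this forces it to miss almost every fiber. (A special representation is also used, in a different way, in the Zariski density theorem of [KPS].)

The second is the transversality argument used in sewing ([PX, (3.10) and Appendix B]). We use Lebesgue density points instead. It then suffices to write down one representation, which we do with the commutators from Gotô's theorem [Gt].

**(0.3) Notation and quoted results.** Tangent spaces of groups are trivialized on the left, and $\mathfrak k$ carries an invariant inner product. The fixed space of $Ad(k)$ is $\mathfrak k^k$. We fix a maximal torus $T$, and put $d=\dim K$, $r=\dim T$. For simply connected $K$ we use three known facts, none of them dynamical.

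(a) A Coxeter element of the Weyl group fixes no nonzero vector of $\mathfrak t$, and it has exactly $r$ orbits on the set of roots ([K]; [B, V.6.2 and VI.1.11]).

(b) For $n\ge1$, all fibers of $p_n$ are nonempty and connected ([AMM, Theorem 7.2], in the form [HL, Fact 3]). The proof in [PX] also takes this connectedness from the literature.

(c) The coordinate ring of a simply connected complex semisimple group is a unique factorization domain [Po], and its units are constants [R].

We also use the elementary dimension theory of semialgebraic sets [BCR]. In particular, almost every fiber of a semialgebraic map $A\to K$ has dimension at most $\dim A-d$, and a closed semialgebraic subset of codimension at least two cannot disconnect a manifold.

## §1. Coxeter Elements and Twists.

We assume that $K$ is simply connected until the last proof of §3.

An element $k$ is *regular* if $\dim\mathfrak k^k$ has its minimal value $r$. It is *generic* if its powers are dense in a maximal torus. Almost every element is generic, and generic elements are regular.

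Call a pair $(a,b)$ *irreducible* if $\mathfrak k^a\cap\mathfrak k^b=0$. The derivative of $p_1$ at $(a,b)$ is
$$(\xi,\eta)\mapsto Ad(ba)\big((Ad(b^{-1})-1)\xi+(1-Ad(a^{-1}))\eta\big),\tag{1.1}$$
with image $Ad(ba)(\mathfrak k^a\cap\mathfrak k^b)^\perp$. Hence $p_n$ is a submersion wherever one of the $n$ pairs is irreducible.

Fix $w\in N(T)$ representing a Coxeter element. The next lemma goes back to [Gt] and [K].

**Lemma (1.2).** *(a) The maps $t\mapsto[t,w^{\pm1}]$ and $t\mapsto[w^{\pm1},t]$ take $T$ onto $T$.*

*(b) All elements of $wT$ are regular. If $A$ is dense in $wT$, then $\sum_{k\in A}\mathfrak k^k=\mathfrak t^\perp$.*

*Proof of (1.2).* The maps in (a) are endomorphisms of $T$, and their derivatives are invertible by (0.3a). This proves (a). Since $twt^{-1}=[t,w]w$, it also shows that $wT$ is the set of $T$-conjugates of $w$.

The operator $Ad(w)$ has no nonzero fixed vector in $\mathfrak t$, and it permutes the root lines of $\mathfrak k\otimes\mathbb C$ in $r$ cycles. Each cycle contributes at most one dimension to the fixed space. Since $\dim\mathfrak k^w\ge r$, each contributes exactly one. A nonzero fixed vector supported on a cycle has a nonzero component on every line of that cycle.

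Thus $w$ is regular, $\mathfrak k^w\subset\mathfrak t^\perp$, and $\mathfrak k^w$ projects nontrivially to every root line. The root lines are inequivalent $T$-modules, so the $T$-conjugates of $\mathfrak k^w$ span $\mathfrak t^\perp$. A dense subset of $wT$ suffices because $\mathfrak k^k$ depends continuously on the regular element $k$. //

For $x=(a_1,b_1,\dots,a_n,b_n)\in K^{2n}$, put
$$y_i=b_ia_i^{-1}b_i^{-1},\qquad q_i=[a_1,b_1]\cdots[a_i,b_i]=a_1y_1\cdots a_iy_i .$$
We use three families of *basic twists*. Each twist $\tau$ comes with a word $u$ and a substitution $x\mapsto\tau(x;s)$, which fixes the coordinates not displayed:
$$\begin{array}{lll}
\alpha_i: & u=a_i, & b_i\mapsto b_is,\\
\beta_i: & u=b_i, & a_i\mapsto a_is,\\
\sigma_i\ (i<n): & u=y_ia_{i+1}, & (b_i,a_{i+1},b_{i+1})\mapsto(sb_i,\ sa_{i+1}s^{-1},\ b_{i+1}s^{-1}).
\end{array}\tag{1.3}$$
We only allow $s$ commuting with $u(x)$. The first two substitutions then preserve every $[a_j,b_j]$. The third conjugates $y_i$ and $a_{i+1}$ by $s$, so it fixes their product, and it also fixes $y_{i+1}$. In all cases $u$ and $p_n$ are preserved.

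The twist itself is the map $\tau(x)=\tau(x;u(x))$, with inverse $x\mapsto\tau(x;u(x)^{-1})$. The substitution $\sigma_i$ preserves $q_j$ for $j\ne i$, while
$$q_i(\sigma_i(x;s))=q_i(x)\,[y_i^{-1},s],\qquad q_i(\sigma_ix)=q_i(x)\,[a_{i+1},y_i].\tag{1.4}$$

Let $\Gamma_n$ be the group generated by the basic twists. These are the usual Dehn twists, and they come from automorphisms of the free group which fix the word $p_n$. For $n=g$ they are therefore induced by elements of $\Gamma_\Sigma$, as are the inner automorphisms of $\pi_1\Sigma$ [FM, Chapter 8].

For a basic twist $\tau$, let
$$E^\tau_x=\Big\{\tfrac{d}{d\epsilon}\Big|_{\epsilon=0}\tau(x;e^{\epsilon v}):v\in\mathfrak k^{u(x)}\Big\}$$
if $u(x)$ is regular, and let $E^\tau_x=0$ otherwise. Define
$$D_x=\sum_{\gamma\in\Gamma_n}\sum_\tau(d\gamma|_x)^{-1}E^\tau_{\gamma x}\ \subset\ \ker dp_n|_x .\tag{1.5}$$
Then $d\gamma(D_x)=D_{\gamma x}$ for $\gamma\in\Gamma_n$.

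**Twist Lemma (1.6).** *Almost every $m\in K$ is a regular value of $p_n$ whose fiber $M=p_n^{-1}(m)$ has the following property. If $F\in L^\infty(M)$ is $\Gamma_n$-invariant and $D_x=T_xM$, then $F$ is a.e. constant near $x$.*

*Proof of (1.6).* Each word $u$ contains some letter exactly once, so $u(x)$ is generic for a.e. $x\in K^{2n}$. By the theorems of Sard and Fubini, a.e. $m$ is a regular value such that every $u$ is generic a.e. on $M$. Fix such an $m$.

Consider a basic twist $\tau$ and a small open set $V$ of regular elements. Choose a smooth map $h:V\to K$ with $h(k)^{-1}kh(k)\in T$. The formula
$$t\cdot x=\tau(x;hth^{-1}),\qquad h=h(u(x)),$$
defines a smooth action of $T$ on $M\cap u^{-1}(V)$, which preserves $u$. On the orbit of $x$, the twist $\tau$ acts as the element $h^{-1}u(x)h$ of $T$.

For a.e. $x$, the function $t\mapsto F(t\cdot x)$ is therefore invariant under a dense group of translations, and so is a.e. constant. Hence $F$ agrees a.e. with its $T$-average. The vector fields of the action thus annihilate $F$ in the sense of distributions, and their values at $x$ fill out $E_x^\tau$.

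Transporting these fields by $\Gamma_n$, we see that every vector of $D_x$ extends to a smooth local vector field which annihilates $F$. If $D_x=T_xM$, we obtain a frame of such fields near $x$. Hence $dF=0$ near $x$. //

## §2. Generic Boundary Conditions.

The fiber $p_n^{-1}(m)$ is the representation space of a one-holed surface of genus $n$ with boundary condition $m$. We treat all genera at once.

**Theorem (2.1).** *Let $n\ge1$. For a.e. $m\in K$, the group $\Gamma_n$ acts ergodically on the manifold $p_n^{-1}(m)$.*

The only calculation needed is the following.

**Lemma (2.2).** *Let $t\in T$ be generic, and let $x=(t,w,\dots,t,w)$. Then $\dim D_x\ge(2n-1)d$.*

*Proof of (2.2).* Put $Q=(q_1,\dots,q_{n-1})$. We show that $dQ:D_x\to\mathfrak k^{n-1}$ has kernel of dimension at least $nd$, and that it is onto.

*The kernel.* Consider vectors which move only the $i$th pair. The map $\alpha_i^j$ sends this pair to $(t,wt^j)$, where $E^{\beta_i}=\mathfrak k^{wt^j}\times0$. Since $\alpha_i$ does not change $a_i$, the pullback of this space to $x$ has first projection $\mathfrak k^{wt^j}$. As $j$ varies, these projections span $\mathfrak t^\perp$, by (1.2b).

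We also have $E_x^{\alpha_i}=0\times\mathfrak t$. Each pair thus contributes at least $(d-r)+r=d$ dimensions to $D_x$. All these vectors lie in $\ker dQ$.

*The image.* The twists $\alpha_i$ and $\beta_i$ preserve $Q$. So the subspace $dQ(D_x)$ does not change when we move $x$ by them.

Fix $i<n$. By (1.4), when $u=y_ia_{i+1}$ is regular, $dQ(E^{\sigma_i})$ is the subspace
$$(Ad(y_i^{-1})-1)\,\mathfrak k^{u}\tag{2.3}$$
of the $i$th summand of $\mathfrak k^{n-1}$. Move $x$ by $\beta_{i+1}\circ\alpha_{i+1}^j$. Then $a_{i+1}=twt^j$, which runs through a dense subset of $wT$. We make two choices for the $i$th pair.

First leave it equal to $(t,w)$. Then $y_i=wt^{-1}w^{-1}$ is a regular element of $T$, and $u$ runs through a dense subset of $wT$. By (1.2b), the spaces (2.3) span $(Ad(y_i^{-1})-1)\mathfrak t^\perp=\mathfrak t^\perp$.

Next move it by $\beta_i$ to $(tw,w)$. Then $y_i^{-1}=wt$, and $u$ runs through a dense subset of $T$. For regular $u$, the space (2.3) is $(Ad(w)-1)\mathfrak t=\mathfrak t$.

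So $dQ(D_x)$ contains every summand of $\mathfrak k^{n-1}$. //

*Proof of Theorem (2.1).* Let $G$ be the complexification of $K$. The formulas (1.3) define an algebraic action of $\Gamma_n$ on $G^{2n}$. Call $k\in G$ regular if $\dim\mathfrak g^k=r$. Regular elements form a Zariski open set, over which the spaces $\mathfrak g^k$ form an algebraic vector bundle. Formula (1.5) now defines spaces $D^{\mathbb C}_x$ for $x\in G^{2n}$, and these complexify $D_x$ when $x\in K^{2n}$.

Let
$$U=\{x\in G^{2n}:\dim D_x^{\mathbb C}\ge(2n-1)d\}.$$
This set is $\Gamma_n$-invariant, and it is nonempty by (2.2). It is Zariski open, because at each of its points the inequality is witnessed by the independence of finitely many local algebraic vector fields. By (0.3c) we may write
$$G^{2n}\setminus U=\{P=0\}\cup Z.$$
Here $P$ is a squarefree regular function defining the union of the codimension one components, with $P=1$ if there are none, and $Z$ is a subvariety of codimension at least two.

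Each $\gamma\in\Gamma_n$ permutes the codimension one components. By (0.3c), $P\circ\gamma=\lambda_\gamma P$ for a constant $\lambda_\gamma$. Now $\gamma$ maps the compact, Zariski dense set $K^{2n}$ onto itself. Comparing the maxima of $|P\circ\gamma|$ and $|P|$ on this set gives $|\lambda_\gamma|=1$. Thus $|P|^2$ is $\Gamma_n$-invariant.

Since $K^{2n}$ is a real form of $G^{2n}$, a subvariety of complex codimension $e$ meets it in real codimension at least $e$. Hence, for a.e. $m$, the fiber $M=p_n^{-1}(m)$ has these properties:

- it is a real analytic manifold of dimension $(2n-1)d$ to which (1.6) applies, and it is connected by (0.3b);
- $M\setminus U$ has codimension at least one in $M$;
- $M\cap Z$ has codimension at least two in $M$.

On the nonempty set $M\cap U$ we have $D_x=T_xM$. By (1.6), every bounded invariant function on $M$ is locally a.e. constant there.

Apply this to $|P|^2$, which is real analytic on $M$ and does not vanish on $M\cap U$. It must be a nonzero constant on all of $M$. Therefore $M\setminus U=M\cap Z$, so that $M\cap U$ is connected and has full measure. It follows that every bounded invariant function on $M$ is a.e. constant. //

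**Remark (2.4).** The curves $ba^j$ alone do not give a codimension two estimate. Let $K=SU(3)$, with $T$ diagonal. For regular $k$, the space $\mathfrak k^k$ is spanned by the gradients of the real and imaginary parts of the trace. So the sum of the $\mathfrak k^{bt}$, over regular $bt\in bT$, has dimension equal to the rank at $b$ of the map $b\mapsto(b_{11},b_{22},b_{33})$.

This map is invariant under transposition. Its rank is therefore at most $5<d-r$ along the five-dimensional manifold of symmetric matrices, and hence along the $T$-conjugates of that manifold, which form a hypersurface. Thus [PX, (2.1.34)] does not hold as stated. The argument with $P$ needs no such estimate.

## §3. Proof of Ergodicity.

Let $g\ge2$, let $z$ be a central element of $K$, and put $X_z=p_g^{-1}(z)$. The group $\Gamma_g$ acts on $X_z$. So do the inner automorphisms, which conjugate all coordinates by a word in the coordinates. The same formulas define an action on $S^{2g}$ for any torus $S$.

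**Theorem (3.1).** *The group generated by $\Gamma_g$ and the inner automorphisms acts ergodically on the Lebesgue class of $S^{2g}\times X_z$.*

We cut off the first handle. The fibers of $q=[a_1,b_1]:X_z\to K$ are
$$q^{-1}(m)=p_1^{-1}(m)\times p_{g-1}^{-1}(m^{-1}z).\tag{3.2}$$
Let $X^\circ\subset X_z$ be the open set where the first two pairs are both irreducible. At such a point both $p_1$ and $p_{g-1}$ are submersions. Hence $X^\circ$ consists of nonsingular points, it is a manifold of dimension $(2g-1)d$, and $q:X^\circ\to K$ is a submersion.

**Lemma (3.3).** *Almost every pair in $K^2$ is irreducible, and $\dim(X_z\setminus X^\circ)<(2g-1)d$.*

*Proof of (3.3).* The set of irreducible pairs, $X_z$, and $X^\circ$ are all products over the simple factors of $K$. So we may assume that $K$ is simple.

A reducible pair can be conjugated into $L\times L$, where $L$ is the centralizer of some nonzero $v\in\mathfrak t$. There are finitely many such $L$. The span of the roots not vanishing on $v$ is stable under every root reflection, so it has dimension $r$. Thus $\dim K/L\ge2r$, and the reducible pairs form a set of dimension at most
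$$\max_L\,(\dim K/L+2\dim L)\le2d-2r.$$

Next, every fiber of $p_1$ has dimension at most $d+r$. Indeed, the elements $a$ with $\dim\mathfrak k^a=e$ form a union of conjugacy classes of dimension $d-e$, each meeting $T$. This union has dimension at most $r+d-e$. Once $a$ and $[a,b]$ are given, $b$ is confined to a coset of the centralizer of $a$, which has dimension $e$.

At a point of $X_z\setminus X^\circ$, one of the first two pairs is reducible. Given that pair and the last $g-2$ pairs, the remaining pair lies in a fiber of $p_1$. The dimension is therefore at most
$$(2d-2r)+2d(g-2)+(d+r)=(2g-1)d-r.\qquad //$$

By (3.3), $X^\circ$ has full measure in $X_z$ and in almost every fiber (3.2). Fubini's theorem now shows that a measurable subset of $X_z$ is null exactly when it meets almost every fiber in a null set. In particular, a condition on $(a_1,b_1)$, or on $q$, holds a.e. on $X_z$ exactly when it holds a.e. on $K^2$, or on $K$, respectively.

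*Proof of (3.1).* Let $F$ be the characteristic function of an invariant set.

*Step 1: $F=f\circ q$ a.e., for a function $f$ on $K$.* For a.e. $m$, the set $Y=q^{-1}(m)$ is a regular fiber of $p_1\times p_{g-1}$. The twists $\alpha_i,\beta_i$ preserve this map and Haar measure, so they preserve a smooth volume on the compact manifold $Y$.

On $S^{2g}\times Y$, expand $F=\sum_\chi\chi\otimes F_\chi$ in characters of $S^{2g}$. The norms $\|F_\chi\|_2$ are square summable, and they are constant along orbits of these twists. A nontrivial character has an infinite orbit under some $\alpha_i$ or $\beta_i$, because these twists act on the character lattice by shears. So $F$ does not depend on the factor $S^{2g}$.

By (2.1) and (3.2), the subgroup $\Gamma_1\times\Gamma_{g-1}$ of $\Gamma_g$ is ergodic on $Y$ for a.e. $m$. This proves the claim.

*Step 2: $f$ may be taken to be a class function.* We recall why almost every pair $(a,b)$ generates a dense subgroup of $K$. If $a$ and $b$ are generic, the identity component of the closure of this subgroup contains $b$ and the maximal torus through $a$. Only finitely many closed connected subgroups contain that torus, and the proper ones are null.

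Invariance under inner automorphisms gives $f(c[a,b]c^{-1})=f([a,b])$ for $c=a$ and $c=b$, for a.e. $(a,b)$. Replace $(a,b)$ by $(kak^{-1},kbk^{-1})$. We find that, for a.e. $(a,b)$, the element $k\mapsto f(k[a,b]k^{-1})$ of $L^2(K)$ is invariant under right translation by $a$ and $b$. It is therefore constant, and $f$ agrees a.e. with its average over conjugation.

We may thus assume that $F$ is the characteristic function of $q^{-1}(A)$, where $A\subset K$ is invariant under conjugation.

*Step 3: $A$ or its complement is null.* Suppose not. By Lebesgue's density theorem, there are regular elements $m$ and $m'$ which are density points of $A$ and $K\setminus A$, respectively. Conjugating them separately, we may assume that $m,m'\in T$. Note that $z\in T$ as well.

By (1.2a), we can choose $b_1,b_2,t\in T$ with
$$[w^{-1},b_1]=m,\qquad[w,b_2]=m^{-1}z,\qquad[t,w]=m^{-1}m'.$$
Put $a_1=w^{-1}$, so that $y_1=b_1wb_1^{-1}\in wT$, and put $a_2=ty_1\in wT$. All elements of $wT$ act on $T$ in the same way. Hence
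$$x=(a_1,b_1,a_2,b_2,1,\dots,1)$$
lies in $X_z$, and by (1.4),
$$q(x)=m,\qquad q(\sigma_1x)=m\,[ty_1,y_1]=m\,[t,y_1]=m'.\tag{3.4}$$

Both $x$ and $\sigma_1x$ lie in $X^\circ$. To see this, note that $\sigma_1$ fixes $a_1$ and conjugates $a_2$ by $y_1a_2\in w^2T$. So each of the four pairs in question has its first entry in $w^{\pm1}T$. Its commutator is one of the regular elements $m$, $m^{-1}z$, $m'$, $m'^{-1}z$ of $T$. A vector fixed by the pair therefore lies in $\mathfrak t$ and is fixed by $w$, so it is zero.

Density points are preserved by diffeomorphisms and are unaffected by null sets. They also pull back under submersions, since a submersion is locally a projection. By (3.4), $x$ is a density point of $q^{-1}(A)$, and $\sigma_1x$ is a density point of its complement. But $\sigma_1$ is a diffeomorphism of the nonsingular part of $X_z$ which preserves $q^{-1}(A)$ up to a null set. This is a contradiction. //

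*Proof of (0.1) and (0.2).* Now let $K$ be any connected compact Lie group. Genus zero is trivial, and genus one is treated in Appendix A. Suppose that $g\ge2$.

There is a finite central covering $S\times K_1\to K$, with $S$ a torus and $K_1$ simply connected. The preimage of $Hom(\pi_1\Sigma,K)$ in $(S\times K_1)^{2g}$ is
$$\bigsqcup_{z\in\ker(K_1\to K)}S^{2g}\times X_z,$$
where $X_z$ is formed in $K_1$. Each piece is compact, connected by (0.3b), and stable under the deck group. So the images of the pieces are the components of $Hom(\pi_1\Sigma,K)$.

The covering commutes with the twists and the inner automorphisms, and it respects nonsingular points and their Lebesgue class. Thus (0.1) follows from (3.1). An invariant function on $H^1(\Sigma,K)$ pulls back to one on $Hom(\pi_1\Sigma,K)$, which gives (0.2). //

## Appendix A. Genus One.

Here $K$ is any connected compact Lie group, $Hom(\pi_1\Sigma,K)$ is the space of commuting pairs, and $\Gamma_\Sigma=SL(2,\mathbb Z)$ is generated by $\alpha=\alpha_1$ and $\beta=\beta_1$. The description of the components used below is known [BFM]; we include its short proof.

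**Proposition (A.1).** *The group $\Gamma_\Sigma\times K$, with $K$ acting by conjugation, acts ergodically on each component of the space of commuting pairs. If $K$ is nonabelian, then $\Gamma_\Sigma$ alone is not ergodic on the component of $(1,1)$.*

The first assertion gives (0.2) in genus one, and also (0.1) when $K$ is abelian.

*Proof of (A.1).* Let $(a,b)$ be a commuting pair. Letting $s$ move from $1$ to $a$ within a torus, we join $(a,b)$ to $\alpha(a,b)$ through the commuting pairs $(a,bs)$. The same applies to $\beta$. So $\Gamma_\Sigma$ preserves components.

Let $S$ be a maximal torus of the centralizer $Z(a,b)$, and let $Y$ be the image of the conjugation map
$$\Phi:K\times aS\times bS\to Hom(\pi_1\Sigma,K).$$
We claim that the compact connected set $Y$ is open, and hence is a component. A torus which contains $S$ and centralizes a pair in $aS\times bS$ also centralizes $a$ and $b$, so it equals $S$. All points of $Y$ therefore play the same role, and it suffices to show that $Y$ is a neighborhood of $(a,b)$.

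We use the slice theorem for conjugation in a compact Lie group $H$. Every element near $h\in H$ is conjugate, by an element near $1$, to $he^\xi$ with $\xi\in\mathfrak h^h$ small. Moreover, any element of $H$ which commutes with $he^\xi$ commutes with $h$ and fixes $\xi$.

Let $(a',b')$ be a commuting pair near $(a,b)$. Applying the slice theorem in $K$, we may assume that $a'=ae^\xi$. Then $b'$ lies in $Z(a)$ and fixes $\xi$. Applying it in $Z(a)$, we may also assume that $b'=be^\eta$, with $\eta\in\mathfrak k^a\cap\mathfrak k^b$. The group $e^{\mathbb R\xi}\subset Z(a)$ commutes with $b'$, so it commutes with $b$ and fixes $\eta$. Thus $\xi$ and $\eta$ are commuting elements of the Lie algebra of $Z(a,b)$, and an element of $Z(a,b)$ conjugates both into the Lie algebra of $S$. This proves the claim.

The map $\Phi$ is real analytic with connected source, so it has maximal rank a.e. It therefore carries Haar measure to a measure in the Lebesgue class of $Y$.

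The closed abelian group generated by $a$, $b$ and $S$ has identity component $S$. Since $S$ is divisible, we may change $a$ and $b$ within their cosets so that $a^N=b^N=1$ for some $N\ge1$. Then $\alpha^N$ and $\beta^N$ act on $aS\times bS\cong S^2$ by
$$(s,s')\mapsto(s,s's^N),\qquad(s,s')\mapsto(ss'^N,s').$$
Every nontrivial character has an infinite orbit, so this action is ergodic. If $F$ is invariant under $\Gamma_\Sigma\times K$, then $F\circ\Phi$ is independent of the first variable, and hence is a.e. constant. This proves the first assertion.

On the component of $(1,1)$ we may take $S=T$. For a.e. $(k,s,s')$, the pair $\Phi(k,s,s')$ generates a dense subgroup of $kTk^{-1}$. The action of $\Gamma_\Sigma$ does not change the subgroup generated by a pair. So this torus is an invariant function with values in $K/N(T)$, and it is not a.e. constant when $K$ is nonabelian. //
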